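# Rellich's theorem and the sharp resolvent bound for N-body Schrödinger operators from first commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rellich-type theorems and of the Besov space resolvent bound of Adachi, Itakura, Ito and Skibsted. The hypotheses are theirs, including hard cores and form-bounded singularities. The proof uses first-order differential multipliers and weak compactness. It needs no functional calculus, energy cut-offs or second commutators. We also prove the Mourre inequality and construct the auxiliary convex functions that we use.

## 1. Introduction

### 1.1 Setting and statements

Let $X$ be a Euclidean space of dimension $d\ge1$, and put $r=|x|$. Let $\{X_a\}$ be a finite family of subspaces that is closed under intersection and contains $X_{a_{\min}}=X$ and $X_{a_{\max}}=\{0\}$. Put $X^a=X_a^\perp$, and split $x=x^a+x_a$ and $\nabla=\nabla^a+\nabla_a$ accordingly. Write $a\subset b$ if $X^a\subset X^b$, and define $a\vee b$ by $X^{a\vee b}=X^a+X^b$. By equivalence of norms there is $\kappa$ such that
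$$|x^{a\vee b}|\le\kappa(|x^a|+|x^b|).\tag{1}$$

For $a\ne a_{\min}$, let $\Omega_a\subset X^a$ be open with compact complement, and let $V_a$ be a real function on $\Omega_a$. Put $\Omega_{a_{\min}}=\{0\}$ and $V_{a_{\min}}=0$. Fix $\delta\in(0,\frac12]$. We assume that one of the following holds for all $a\neq a_{\min}$. These are Conditions 1.1 and 1.2 of [AIIS].

**(F)** $V_a=V_a^{\rm lr}+V_a^{\rm sr}+V_a^{\rm si}$. Each term is real and compact from $H^1_0(\Omega_a)$ to its dual $H^{-1}(\Omega_a)$. The term $V_a^{\rm si}$ has bounded support, $\nabla V_a^{\rm lr}\in L^1_{\rm loc}(\Omega_a)$, and the following maps are bounded:
$$\langle x^a\rangle^{1+2\delta}\nabla V_a^{\rm lr}:H_0^1\to H^{-1},\qquad \langle x^a\rangle^{1+2\delta}V_a^{\rm sr}:H_0^1\to L^2.$$

**(O)** $\Omega_a=X^a$ and $V_a=V_a^{\rm lr}+V_a^{\rm sr}$. Each term is real and compact from $H^2$ to $L^2$, $\nabla V_a^{\rm lr}\in L^1_{\rm loc}$, and the following maps are bounded:
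$$\langle x^a\rangle^{1+2\delta}\nabla V_a^{\rm lr}:H^2\to H^{-1},\qquad \langle x^a\rangle^{1+2\delta}V_a^{\rm sr}:H^2\to L^2.$$

Let $\Omega^a=\{x\in X^a: x^b\in\Omega_b\text{ for all }b\subset a\}$. Define
$$H^a=-\tfrac12\Delta+\sum_{b\subset a}V_b(x^b)$$
by its form $q^a$ on $H_0^1(\Omega^a)$. For $a=a_{\max}$ we write $H,q,\Omega$. For $a=a_{\min}$ all function spaces are $\mathbb C$ and $H^a=0$. The set $\mathcal T$ of *thresholds* consists of the eigenvalues of the operators $H^a$, $a\ne a_{\max}$.

Let $F_0=1_{\{r<1\}}$, and $F_n=1_{\{2^{n-1}\le r<2^n\}}$ for $n\geq1$. The spaces $\mathcal B$ and $\mathcal B^*$ over $\Omega$ have the norms
$$\|f\|_{\mathcal B}=\sum_n2^{n/2}\|F_nf\|,\qquad \|u\|_{\mathcal B^*}=\sup_n2^{-n/2}\|F_nu\|.$$
The subspace $\mathcal B_0^*\subset\mathcal B^*$ is defined by $2^{-n/2}\|F_nu\|\to0$. We write $\phi\in H^1_{0,\rm loc}$ if $g\phi\in H_0^1(\Omega)$ for all $g\in C_c^\infty(X)$.

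**Theorem 1** ([AIIS, Theorems 1.4 and 1.5]). *Let $E\in\mathbb R$. Let $\phi\in\mathcal B_0^*\cap H^1_{0,\rm loc}$ satisfy $(H-E)\phi=0$ outside a ball, in the sense of distributions. Put*
$$\alpha_0=\sup\{\alpha\ge0: e^{\alpha r}\phi\in\mathcal B_0^*\}.$$

*(a) Under (F) or (O), $E+\frac12\alpha_0^2\in\mathcal T\cup\{\infty\}$.*

*(b) Under (F), if $\alpha_0=\infty$, then $\phi$ vanishes outside a ball.*

**Theorem 2** ([AIIS, Theorem 1.7]). *Assume (F) or (O). Let $I$ be a compact interval containing no threshold and no eigenvalue of $H$. There is $C$ such that*
$$\|(H-z)^{-1}\psi\|_{\mathcal B^*}+\|\nabla(H-z)^{-1}\psi\|_{\mathcal B^*}\le C\|\psi\|_{\mathcal B}$$
*whenever $\psi\in\mathcal B$, $\operatorname{Re}z\in I$ and $0<|\operatorname{Im}z|\le1$.*

### 1.2 Previous work

Froese and Herbst [FH] proved the conclusion of Theorem 1(a) for $L^2$ eigenfunctions. Hard cores were treated in [Gri, IS1]. For more regular potentials, Isozaki [Is] showed that non-threshold generalized eigenfunctions in $\langle x\rangle^{1/2-\varepsilon}L^2$ lie in $L^2$. Ito and Skibsted [IS2] reached the endpoint $\mathcal B_0^*$. The $N$-body Besov bound is due to Jensen and Perry [JP], who used Mourre's differential inequality [Mo].

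In the stated generality both theorems are due to [AIIS], whose proofs are the simplest that I know of. Their method is also used in later work such as [SW, §3.3]. It commutes $H$ with observables $\Theta f(H)\zeta(B)f(H)\Theta$, where $\Theta$ is a weight, $B$ is a radial momentum and $\zeta$ is a smooth sign function. This requires a weighted Helffer–Sjöstrand calculus for both $H$ and $B$, and a delicate estimate of $[[H,B],B]$. The Mourre estimate is taken as an input. The introduction of [AIIS] calls it a standing open problem to obtain the basic stationary results without such a double commutator.

### 1.3 What is new

The statements are known and the proof is new. For Theorems 1 and 2 it removes the double commutator and all functional calculus.

The main step is Proposition 7, and its idea is as follows. At a non-threshold energy, the Mourre inequality implies $\|v\|_{H^1}\le CR\|(H-E)v\|$ for $v$ supported in a shell $r\asymp R$. We take $v=g(Y/R)\phi$, where $Y$ is a convex homogeneous function of Yafaev's type. To leading order, $R(H-E)v$ then involves only the single derivative $\nabla Y\cdot\nabla\phi$. A Morawetz multiplier built from $Y$ controls exactly this derivative, with an error that is summable over shells. The resulting estimate gives both the step from $\mathcal B_0^*$ to $L^2$ and the resolvent bound.

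Since only positivity of the Mourre constant is needed, a short compactness proof of the Mourre inequality suffices (Section 3). The other ingredients are adaptations of known arguments and are credited where they occur.

I do not reprove the microlocal bounds [AIIS, Theorem 1.8], which are statements about functions of $B$, or their two corollaries.

## 2. Preliminaries

### 2.1 Elementary facts

Inner products are antilinear in the first entry. We write $\|\cdot\|_1$ for the $H^1$ norm and $m''$ for the Hessian of $m$. Functions on $\Omega$ are extended by zero. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\mathcal D_\rho$ be the set of $u\in D(H)$ with bounded support contained in $\{r\ge\rho\}$.

In both cases $V_a:H_0^1\to H^{-1}$ is compact, by interpolation in case (O). Hence it is infinitesimally form bounded. Estimates on $\Omega_a$ lift to $\Omega$ by integration in $x_a$. Since $1-\chi(2|x^a|/L)\to0$ strongly on $H^{-1}(\Omega_a)$ as $L\to\infty$, there are numbers $\varepsilon_L\to0$ such that
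$$|\langle w,V_au\rangle|\le\varepsilon_L\|w\|_1\|u\|_1\quad\text{if }u,w\in H_0^1(\Omega)\text{ and }w=0\text{ for }|x^a|\le L.\tag{2}$$

Let $\mathcal K=H_0^1(\Omega)$ in case (F) and $\mathcal K=H^2(X)$ in case (O). Then $C_c^\infty(\Omega)$ is dense in $\mathcal K$, and
$$\|u\|_{\mathcal K}\le C(\|u\|+\|Hu\|),\qquad u\in D(H).\tag{3}$$

For real smooth $m$ put
$$D_m=\nabla m\cdot\nabla+\tfrac12\Delta m,\qquad D=D_{r^2/2}=x\cdot\nabla+\tfrac d2.$$
For real smooth $h$ and $u\in H_0^1(\Omega)$ of bounded support, integration by parts gives
$$2\operatorname{Re}\langle D_mu,hu\rangle=-\int(\nabla m\cdot\nabla h)|u|^2.\tag{4}$$
For $u\in\mathcal D_0$ define
$$W_m(u)=2\operatorname{Re}\langle D_mu,Hu\rangle,\qquad W(u)=2\operatorname{Re}\langle Du,Hu\rangle.$$
By (4), subtracting a real constant from $H$ changes neither quantity.

A *solution* of $(H-z)\phi=\psi$ will mean $\phi\in H^1_{0,\rm loc}$ satisfying the equation in distributions, with $\psi\in L^2$. Let $g$ be real and smooth. Suppose either that $u\in D(H)$ and $g$ is bounded with all its derivatives, or that $u$ is a solution and $g$ has compact support. Then $gu\in D(H)$, and
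$$H(gu)=gHu-D_gu,\tag{5}$$
$$\|gu\|_1^2\le C\big(|\langle g^2u,Hu\rangle|+\|gu\|^2+\|u\nabla g\|^2\big).\tag{6}$$
The bound (6) follows from $q(gu,gu)=\operatorname{Re}\langle g^2u,Hu\rangle+\frac12\|u\nabla g\|^2$. For $u\in\mathcal D_0$, real smooth $F$ and $w=e^Fu$, (5) gives
$$e^F(H-E)u=\big(H-E-\tfrac12|\nabla F|^2+D_F\big)w.\tag{7}$$

We truncate a solution by setting $\phi_k=\chi(r/k)\phi\in\mathcal D_0$ for $k\ge1$. By (5),
$$(H-z)\phi_k=\chi(r/k)\psi+\eta_k,\qquad |\eta_k|\le Ck^{-1}(|\phi|+|\nabla\phi|)1_{\{k\le r\le2k\}}.\tag{8}$$
By (6), for each $\alpha\ge0$,
$$\|e^{\alpha r}\nabla\phi\|_{L^2(k\le r\le2k)}\le C_{\alpha,z}\|e^{\alpha r}(|\phi|+|\psi|)\|_{L^2(k/2\le r\le4k)}.\tag{9}$$

### 2.2 Two convex functions

The function $G$ below is Graf's [Gra], in the convex form used by Dereziński [De]. A function with the properties of $Y$ was first constructed by Yafaev [Ya]. Here we obtain it directly from $G$.

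**Lemma 3.** *There are a smooth convex function $G$ on $X$ and a constant $L_0$ such that, for every $a$:*

- *(G1) $\nabla G-x$ is bounded, together with all its derivatives.*
- *(G2) $\nabla^aG=0$ where $|x^a|\le1$.*
- *(G3) $G''$ is the orthogonal projection onto $X_a$ where $|x^a|<1$ and $|x^b|\ge L_0$ for all $b\supsetneq a$.*

*There is also a convex function $Y$, positively homogeneous of degree one and smooth on $X\setminus\{0\}$, such that for some $c>0$*
$$cr\le Y\le r,\qquad \nabla^aY(x)=0\quad\text{if }x\neq0\text{ and }|x^a|\le Y(x).\tag{10}$$

*Proof.* Put $\mu=2+9\kappa^2$, $\nu_a=\mu^{\dim X^a}$ and
$$G_0(x)=\tfrac12\max_b\big(|x_b|^2+\nu_b\big)=\tfrac12r^2+\tfrac12\max_b\big(\nu_b-|x^b|^2\big).$$
This function is convex. Let $b$ attain the maximum at $x$. Comparison with $a_{\min}$ gives $|x^b|^2\le\nu_b$.

If $|x^a|\le2$, then $a\subset b$. Otherwise $b'=a\vee b\supsetneq b$, and (1) gives the contradiction
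$$\mu\nu_b\le\nu_{b'}\le\nu_b+|x^{b'}|^2\le\nu_b+\kappa^2(2+\sqrt{\nu_b})^2\le(1+9\kappa^2)\nu_b.$$

At points of differentiability, $\nabla G_0(x)=x_b$. So, almost everywhere, $|\nabla G_0-x|\le\mu^{d/2}$, and $\nabla^aG_0=0$ if $|x^a|\le2$. If in addition $|x^b|>\mu^{d/2}$ for all $b\supsetneq a$, then $\nabla G_0=x_a$. Convolving $G_0$ with a nonnegative mollifier supported in the unit ball gives $G$, with $L_0=\mu^{d/2}+2$.

Let $Y$ be the Minkowski gauge of the convex set $\{G\le G(0)+1\}$. This set is compact by (G1). It contains the unit ball, by (G2) for $a_{\max}$. On its boundary, convexity gives $y\cdot\nabla G(y)\ge G(y)-G(0)=1$. The implicit function theorem, applied to $G(x/Y)=G(0)+1$, shows that $Y$ is smooth away from $0$, with
$$\nabla Y(x)=\frac{\nabla G(y)}{y\cdot\nabla G(y)},\qquad y=x/Y(x).$$
Now (G2) gives (10). ∎

### 2.3 The virial estimate

Fix $R_0\ge1$ such that each $X^a\setminus\Omega_a$ and each $\operatorname{supp}V_a^{\rm si}$ lies in $\{|x^a|<R_0\}$. The next lemma is the usual first commutator computation. Its justification by a flow is standard; compare [IS1, AIIS].

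**Lemma 4.** *Let $\omega=\langle x\rangle^{-s}$ with $0\le s\le1$. Let $m$ be real and smooth with bounded Hessian. Suppose that for every $a$ we have $\nabla^am=0$ on $\{|x^a|\le R_0\}$, and that*
$$|\nabla^am|+|\nabla\nabla^am|\le\Lambda\omega^2\langle x^a\rangle^{1+2\delta},\qquad|\Delta^2m|\le\Lambda\omega^2.$$
*Then, with $C$ independent of $m$,*
$$\Big|W_m(u)-\int\nabla\bar u\cdot m''\nabla u\Big|\le C\Lambda\|\omega u\|_{\mathcal K}^2,\qquad u\in\mathcal D_0.$$

*Proof.* On $C_c^\infty(\Omega)$ define the Hermitian form $Q(w,u)=q(D_mw,u)+q(w,D_mu)$. Integration by parts gives
$$Q(u,u)=\int\nabla\bar u\cdot m''\nabla u-\frac14\int(\Delta^2m)|u|^2+\sum_a\int V_a\operatorname{div}(|u|^2\nabla^am).$$
We have used that $V_a$ is independent of $x_a$, so that the $x_a$-divergence integrates to zero. The three parts of $V_a$ contribute as follows.

- The contribution of $V_a^{\rm si}$ vanishes.
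- The contribution of $V_a^{\rm sr}$ is at most $C\Lambda\|\omega u\|_1\|\langle x^a\rangle^{1+2\delta}V_a^{\rm sr}\omega u\|$ in modulus.
- The contribution of $V_a^{\rm lr}$ equals $-\langle Z\omega u,\langle x^a\rangle^{1+2\delta}(\nabla V_a^{\rm lr})\omega u\rangle$. Here $Z=\omega^{-2}\langle x^a\rangle^{-1-2\delta}\nabla^am$, and $|Z|+|\nabla Z|\le C\Lambda$.

By (F) or (O), the asserted estimate therefore holds with $Q(u,u)$ in place of $W_m(u)$. In particular $Q$ extends to a bounded form on $\mathcal K$, with the same estimate. It remains to show that $Q(u,u)=W_m(u)$ for $u\in\mathcal D_0$.

Let $\Phi_t$ be the flow of $\nabla m$. It preserves each affine space $\{x^a=y\}$ with $|y|\le R_0$, so it preserves $\Omega$. The operators $U_tu=(\det\Phi_t')^{1/2}u\circ\Phi_t$ preserve $C_c^\infty(\Omega)$, and there $\partial_tU_t=D_mU_t=U_tD_m$. For $|t|\le1$ and functions supported in a fixed ball, they are uniformly bounded and strongly continuous in $\mathcal K$.

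Differentiating $\sigma\mapsto q(U_{\sigma-t}u,U_\sigma u)$ gives
$$q(u,U_tu)-q(U_{-t}u,u)=\int_0^tQ(U_{\sigma-t}u,U_\sigma u)\,d\sigma.$$
This holds for $u\in C_c^\infty(\Omega)$, and by density for $u\in\mathcal D_0$. In the latter case the left side is $\langle Hu,U_tu\rangle-\langle U_{-t}u,Hu\rangle$, and $t^{-1}(U_tu-u)\to D_mu$ in $L^2$. Divide by $t$ and let $t\to0$. ∎

From now on $\omega=\langle x\rangle^{-1/2-\delta}$. The following consequence is the computation behind Yafaev's radiation estimates [Ya].

**Corollary 5.** *Let $m=\theta(Y)$, where $\theta$ is real and smooth, vanishes on $(-\infty,R_0]$, and satisfies $|\theta^{(j)}(t)|\le C_0t^{1-j}$ for $t>0$ and $1\le j\le4$. Then*
$$\int\nabla\bar u\cdot m''\nabla u\le W_m(u)+C\|\omega u\|_{\mathcal K}^2,\qquad u\in\mathcal D_0,$$
*where $C$ depends on $\theta$ only through $C_0$. Moreover $m''\ge\theta''(Y)\,\nabla Y\otimes\nabla Y$ wherever $\theta'(Y)\ge0$.*

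*Proof.* We have $|\partial^\gamma m|\le C\langle x\rangle^{1-|\gamma|}$ for $1\le|\gamma|\le4$. By (10), $\nabla^am(x)\ne0$ implies $|x^a|>Y(x)\ge\max(R_0,cr)$. So Lemma 4 applies with $s=\frac12+\delta$. The last assertion follows from $Y''\ge0$. ∎

## 3. The Mourre inequality

This section supplies the input that [AIIS] quotes without proof. The use of the rescaled Graf field for Mourre estimates goes back to [Sk]; see also [Gri, IS1].

**Proposition 6.** *Let $\lambda\in\mathbb R\setminus\mathcal T$. There are $c,C,\rho>0$ such that*
$$c\|u\|_1^2\le W(u)+C\|(H-\lambda)u\|^2,\qquad u\in\mathcal D_\rho.\tag{11}$$

*Proof.* For $R\ge R_0$ put $m=R^2G(x/R)$. By (G1) and (G2),
$$|\nabla^am|+|\nabla\nabla^am|\le C|x^a|1_{\{|x^a|\ge R\}},\qquad|\Delta^2m|\le CR^{-2},\qquad\|(D_m-D)u\|\le CR\|u\|_1.$$
So Lemma 4 applies with $s=0$ and $\Lambda=CR^{-2\delta}$, and $|W_m(u)-W(u)|\le CR\|u\|_1\|(H-\lambda)u\|$. By (3) and Young's inequality,
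$$0\le\int\nabla\bar u\cdot G''(x/R)\nabla u\le W(u)+CR^{-2\delta}\|u\|_1^2+C_R\|(H-\lambda)u\|^2,$$
with $C$ independent of $R$.

Suppose the proposition is false. Then there are $u_n\in\mathcal D_n$ with $\|u_n\|_1=1$ and $W(u_n)+n\|f_n\|^2\le1/n$, where $f_n=(H-\lambda)u_n$. The last display shows that $f_n\to0$ and that
$$\limsup_n\int\nabla\bar u_n\cdot G''(x/R)\nabla u_n\le CR^{-2\delta}\qquad(R\ge R_0).\tag{12}$$

Write $T_a(L)=\{|x^a|<L\}$. We prove by descending induction on $a$ that
$$\|u_n\|_{H^1(T_a(L))}\to0\quad\text{for every }L.\tag{13}$$
For $a_{\max}$ this holds because $u_n\in\mathcal D_n$. For $a_{\min}$ it contradicts $\|u_n\|_1=1$, which will finish the proof. Fix $a\ne a_{\max}$, and assume (13) for all $b\supsetneq a$.

*Step 1: the intercluster momentum vanishes.* Let $R\ge\max(L,R_0)$. By (G3), the integrand in (12) equals $|\nabla_au_n|^2$ on $T_a(L)\setminus\bigcup_{b\supsetneq a}T_b(L_0R)$. On the removed tubes, $\nabla u_n\to0$ in $L^2$ by induction. Letting $n\to\infty$ and then $R\to\infty$ gives
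$$\|\nabla_au_n\|_{L^2(T_a(L))}\to0\quad\text{for every }L.\tag{14}$$

*Step 2: a nonzero limit.* Suppose (13) fails for $a$. By (6) with $g=\chi(|x^a|/L)$, there is an $L$ such that $\|u_n\|_{L^2(T_a(L))}\not\to0$.

Let $(\xi_j)$ be an orthonormal basis of $L^2(\Omega^a\cap\{|x^a|<L\})$. Restriction from $H_0^1(\Omega^a)$ to this space is compact. Therefore the series
$$\|u_n\|_{L^2(T_a(L))}^2=\sum_j\int_{X_a}|\langle\xi_j,u_n(\cdot,x_a)\rangle|^2\,dx_a$$
converges uniformly in $n$. So for some $j$ the functions $h_n(x_a)=\langle\xi_j,u_n(\cdot,x_a)\rangle$ do not tend to zero in $L^2(X_a)$. They are bounded in $H^1(X_a)$. The functions
$$v_n=\int_{X_a}\overline{h_n(x_a)}\,u_n(\cdot,x_a)\,dx_a$$
are bounded in $H_0^1(\Omega^a)$, and $\langle\xi_j,v_n\rangle=\|h_n\|^2$. Hence a subsequence converges weakly in $H_0^1(\Omega^a)$ to some $v\ne0$.

*Step 3: the limit is an eigenfunction.* Fix $g\in C_c^\infty(\Omega^a)$ and $M\ge R_0$. Put
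$$w_n=g(x^a)h_n(x_a),\qquad J=\prod_{b\not\subset a}\big(1-\chi(|x^b|/M)\big).$$
The function $Jw_n$ avoids all hard cores. It lies in $H_0^1(\Omega)$, with norm bounded independently of $n$ and $M$. Let
$$\ell(w,u)=\int_{X_a}(q^a-\lambda)\big(w(\cdot,x_a),u(\cdot,x_a)\big)\,dx_a.$$
Then $(q^a-\lambda)(g,v_n)=\ell(w_n,u_n)$. Testing $(H-\lambda)u_n=f_n$ against $Jw_n$ gives
$$(q^a-\lambda)(g,v_n)=\ell((1-J)w_n,u_n)+\langle Jw_n,f_n\rangle-\tfrac12\langle\nabla_a(Jw_n),\nabla_au_n\rangle-\sum_{b\not\subset a}\langle Jw_n,V_bu_n\rangle.$$

By (1), $(1-J)w_n$ is supported in a fixed finite union of tubes $T_{a\vee b}(L')$ with $a\vee b\supsetneq a$. The form $\ell$ is local and bounded in the $H^1$ norm. So the first term on the right tends to zero as $n\to\infty$, by induction. The second tends to zero because $f_n\to0$, and the third by (14). The sum is $O(\varepsilon_M)$ uniformly in $n$, by (2).

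Letting $n\to\infty$ and then $M\to\infty$ gives $(q^a-\lambda)(g,v)=0$. Thus $\lambda$ is an eigenvalue of $H^a$, contrary to $\lambda\notin\mathcal T$. This proves (13) for $a$. ∎

## 4. The shell estimate

Put
$$\|u\|_*=\|u\|_{\mathcal B^*}+\|\nabla u\|_{\mathcal B^*},\qquad N_u(R)=\sup_{t\ge R}\frac1t\int_{t\le Y\le2t}\big(|u|^2+|\nabla u|^2\big).$$
Since $Y\asymp r$, summation over dyadic shells gives, with $C$ independent of $R\ge1$,
$$N_u(R)\le C\|u\|_*^2,\qquad\|u\|_*^2\le C\big(N_u(R)+\|u\|^2_{H^1(Y<R)}\big).\tag{15}$$

**Proposition 7.** *Let $E\in\mathbb R\setminus\mathcal T$. There are $\varepsilon,C,R_1>0$ with the following property. Let $|z-E|\le\varepsilon$, and let $u\in\mathcal B_0^*$ be a solution of $(H-z)u=f\in\mathcal B$. If $z\notin\mathbb R$, assume also that $u\in D(H)$. Then for $R\ge R_1$,*
$$N_u(R)\le CR^{-2\delta}N_u(R/8)+CS_R,\tag{16}$$
*where*
$$S_R=\|f_R\|_{\mathcal B}\big(\|u\|_*+\|f_R\|_{\mathcal B}\big)+|\operatorname{Im}z|\,\|u\|_1^2,\qquad f_R=1_{\{Y\ge R/8\}}f.$$
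*The last term of $S_R$ is omitted when $z$ is real.*

*Proof.* We first reduce to bounded support. By (9), $\nabla u\in\mathcal B_0^*$. Hence the truncations $u_k=\chi(r/k)u$ satisfy $\|u_k-u\|_*\to0$, and in (8)
$$\|\eta_k\|_{\mathcal B}\le Ck^{-1/2}\|u\|_{H^1(k<r<2k)}\to0.$$
So $(H-z)u_k\to f$ in $\mathcal B$. If $u\in D(H)$, then also $\|u_k-u\|_1\to0$. Every term of (16) passes to the limit, so we may assume $u\in\mathcal D_0$.

Let $R$ be large, and put $\Sigma=\{R/2\le Y\le4R\}$.

*Step 1: convexity controls the normal derivative.* Fix a smooth convex function $\theta_1$ that vanishes on $(-\infty,\frac14]$, with $\theta_1''$ compactly supported and $\theta_1''\ge1$ on $[\frac12,4]$. Corollary 5 applies to $m=R\theta_1(Y/R)$, uniformly in $R\ge4R_0$. Apply it to $\zeta u$, where $\zeta=1-\chi(8Y/R)$. Since $\zeta=1$ on the support of $m$,
$$\frac1R\int_\Sigma|\nabla Y\cdot\nabla u|^2\le W_m(u)+C\|\omega\zeta u\|_{\mathcal K}^2.$$
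The coefficients of $D_m$ are uniformly bounded and supported in $\{Y\ge R/4\}$. Hence
$$W_m(u)=2\operatorname{Re}\langle D_mu,f+i(\operatorname{Im}z)u\rangle\le CS_R.$$
By (3), (5) and summation over dyadic shells,
$$\|\omega\zeta u\|_{\mathcal K}^2\le C\|f_R\|^2+C\int_{Y\ge R/8}\omega^2\big(|u|^2+|\nabla u|^2\big)\le CS_R+CR^{-2\delta}N_u(R/8).$$
Therefore
$$\frac1R\int_\Sigma|\nabla Y\cdot\nabla u|^2\le CR^{-2\delta}N_u(R/8)+CS_R.\tag{17}$$

*Step 2: the normal derivative controls the solution.* Fix a real $g\in C_c^\infty((\frac12,4))$ with $g=1$ on $[1,2]$. Put $v=g(Y/R)u\in\mathcal D_{R/2}$. Since $\|Dv\|\le CR\|v\|_1$, inequality (11) with $\lambda=E$ gives
$$c\|v\|_1^2\le CR\|v\|_1\big(\|(H-z)v\|+|\operatorname{Im}z|\,\|v\|\big)+C\|(H-z)v\|^2+C\varepsilon^2\|v\|^2.$$
For small $\varepsilon$, Young's inequality yields
$$R^{-1}\|v\|_1^2\le CR\|(H-z)v\|^2+C|\operatorname{Im}z|\,\|u\|_1^2.$$
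By (5),
$$|(H-z)v|\le C1_\Sigma\big(|f|+R^{-1}|\nabla Y\cdot\nabla u|+R^{-2}|u|\big).$$
Also $R\|1_\Sigma f\|^2\le C\|f_R\|_{\mathcal B}^2$. Hence
$$\frac1R\int_{R\le Y\le2R}\big(|u|^2+|\nabla u|^2\big)\le CS_R+\frac CR\int_\Sigma|\nabla Y\cdot\nabla u|^2+CR^{-2}N_u(R/2).$$
By (17), this is bounded by the right side of (16). That expression is nonincreasing in $R$, so it bounds $N_u(R)$ as well. ∎

**Corollary 8.** *Let $E\in\mathbb R\setminus\mathcal T$. Let $\phi\in\mathcal B_0^*$ be a solution of $(H-E)\phi=\psi$, where $\psi$ has bounded support. Then $\phi\in H_0^1(\Omega)$.*

*Proof.* For large $R$ we have $S_R=0$, so $N_\phi(R)\le CR^{-2\delta}N_\phi(R/8)$. By (9), $N_\phi$ is bounded on $[1,\infty)$. Iteration gives $N_\phi(R)=O(R^{-2j\delta})$ for every $j$. Thus $\phi,\nabla\phi\in L^2$, and the truncations $\phi_k$ converge to $\phi$ in $H^1$. ∎

## 5. Proof of Theorem 1

The next proposition is the computation of Froese and Herbst [FH], written as a Carleman estimate.

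**Proposition 9.** *Let $\alpha_0\in[0,\infty)$ and $\lambda=E+\frac12\alpha_0^2\in\mathbb R\setminus\mathcal T$. There are $\varepsilon,\rho,C>0$ such that*
$$\|e^Fu\|\le C\|re^F(H-E)u\|,\qquad u\in\mathcal D_\rho,$$
*for every real $F=F(r)$, smooth for $r>0$, that satisfies*
$$F'\ge0,\qquad|F'-\alpha_0|+r|F''|+r^2|F'''|\le\varepsilon.$$

*Proof.* Take $\varepsilon\le1\le\rho$. Put $w=e^Fu$ and $f=e^F(H-E)u$. We have $D_F=\frac{F'}rD+\frac12\big(F''-\frac{F'}r\big)$, so (7) reads
$$(H-\lambda)w=f-\frac{F'}rDw+hw,\qquad h=\frac12\Big(F'^2-\alpha_0^2+\frac{F'}r-F''\Big).$$
Here $|h|+r|h'|\le C(\varepsilon+\rho^{-1})$. Put $A=\int\frac{F'}r|Dw|^2\ge0$. Using (4) for the term $hw$, we get
$$W(w)\le C\|w\|_1\|rf\|-2A+C(\varepsilon+\rho^{-1})\|w\|^2,$$
$$\|(H-\lambda)w\|^2\le3\|f\|^2+C\rho^{-1}A+C(\varepsilon+\rho^{-1})\|w\|^2.$$
Insert both bounds in (11). For small $\varepsilon$ and large $\rho$, the total coefficient of $A$ is negative, and the terms with $\|w\|^2$ are absorbed on the left. What remains is $\|w\|_1^2\le C\|w\|_1\|rf\|+C\|f\|^2$, which gives the claim. ∎

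In Theorem 1 we may replace $\phi$ by $(1-\chi(r/\rho))\phi$, with $\rho$ as large as we wish. This changes neither $\alpha_0$ nor the conclusions. Then $\phi=0$ for $r\le\rho$, and $(H-E)\phi=\psi$, where $\psi\in L^2$ has bounded support.

**Proof of (a).** Suppose $\alpha_0<\infty$ and $E+\frac12\alpha_0^2\notin\mathcal T$. Take $\varepsilon$ and $\rho$ as in Proposition 9, and put $\beta=\varepsilon/9$. Choose $\alpha\ge0$ such that
$$\alpha\le\alpha_0<\alpha+\beta,\qquad e^{\alpha r}\phi\in L^2.$$
If $\alpha_0>0$, any $\alpha$ slightly below $\alpha_0$ works. If $\alpha_0=0$, then $\alpha=0$ works by Corollary 8.

For every $T\ge1$ the weight
$$F=\alpha r+\frac{\beta r}{1+r/T}$$
satisfies $F'\ge0$, $|F'-\alpha_0|\le\beta$, $r|F''|\le2\beta$ and $r^2|F'''|\le6\beta$. Apply Proposition 9 to $\phi_k$. Since $F\le\alpha r+\beta T$, (8) and (9) give $\|re^F\eta_k\|\to0$ as $k\to\infty$. Therefore
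$$\|e^F\phi\|\le C\|re^{(\alpha+\beta)r}\psi\|,$$
with $C$ independent of $T$. Letting $T\to\infty$ gives $e^{(\alpha+\beta)r}\phi\in L^2$. This contradicts $\alpha+\beta>\alpha_0$. ∎

**Proof of (b).** We use the weight of [AIIS, §3.2] in a Carleman estimate. Take $m=\theta(Y)$ as in Corollary 5, with $\theta(t)=t-t^{1-\delta}$ for large $t$. Euler's identity gives $|\nabla Y|\ge Y/r\ge c$. Hence, for large $r$,
$$m''\ge0,\qquad\nabla m\cdot m''\nabla m\ge\theta'(Y)^2\theta''(Y)|\nabla Y|^4\ge c\,r^{-1-\delta}.$$

Let $u\in\mathcal D_\rho$ with $\rho$ large, and let $\tau\ge1$. Put $w=e^{\tau m}u$ and $P=H-E-\frac12\tau^2|\nabla m|^2$. By (7), (4) and Corollary 5 with $\mathcal K=H_0^1$,
$$\begin{aligned}\|e^{\tau m}(H-E)u\|^2&=\|Pw+\tau D_mw\|^2\\
&\ge\|Pw\|^2+\tau W_m(w)+\tau^3\int(\nabla m\cdot m''\nabla m)|w|^2\\
&\ge\|Pw\|^2-C_1\tau\|\omega w\|_1^2+c\tau^3\int r^{-1-\delta}|w|^2.\end{aligned}$$
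By (6), $\|\omega w\|_1^2\le C\|\omega w\|\|Pw\|+C\tau^2\|\omega w\|^2$. Hence
$$C_1\tau\|\omega w\|_1^2\le\|Pw\|^2+C\tau^3\int r^{-1-2\delta}|w|^2.$$
For $\rho$ large, independently of $\tau$, the last integral is absorbed. We obtain
$$\|r^{-1}e^{\tau m}u\|\le C\|e^{\tau m}(H-E)u\|,\qquad u\in\mathcal D_\rho,\quad\tau\ge1.$$

Apply this to $\phi_k$. Since $\alpha_0=\infty$, (8) and (9) give $\|e^{\tau m}\eta_k\|\to0$. So $\|r^{-1}e^{\tau m}\phi\|\le C\|e^{\tau m}\psi\|$. Letting $\tau\to\infty$ shows that $\phi=0$ wherever $m>\sup_{\operatorname{supp}\psi}m$. This region contains the exterior of a ball. ∎

## 6. Proof of Theorem 2

We use the classical compactness argument, as in [AH] and [AIIS, §4].

Suppose the bound fails. Then there are $z_n$ in the stated range and $u_n=(H-z_n)^{-1}f_n$ with $\|u_n\|_*=1$ and $\|f_n\|_{\mathcal B}\to0$. We have
$$|\operatorname{Im}z_n|\,\|u_n\|^2\le|\langle u_n,f_n\rangle|\le\|f_n\|_{\mathcal B}.$$
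Together with (6) for $g=1$, this gives $|\operatorname{Im}z_n|\,\|u_n\|_1^2\to0$. Since $1=\|u_n\|_*\le2\|u_n\|_1$, it follows that $\operatorname{Im}z_n\to0$.

Pass to a subsequence such that $z_n\to E\in I$ and, on every bounded set, $u_n\to\phi$ weakly in $H^1$ and strongly in $L^2$. Then $\phi\in H^1_{0,\rm loc}$ and $(H-E)\phi=0$.

Proposition 7 and (15) give, for all large $R$,
$$\limsup_nN_{u_n}(R)\le CR^{-2\delta}.\tag{18}$$
By weak lower semicontinuity, $N_\phi(R)\le CR^{-2\delta}$, so $\phi\in\mathcal B_0^*$. Corollary 8 gives $\phi\in H_0^1(\Omega)$, and hence $\phi\in D(H)$. Since $E$ is not an eigenvalue, $\phi=0$.

By (6), $u_n\to0$ strongly in $H^1$ on bounded sets. Now (15) and (18) give $1\le CR^{-2\delta}$ for all large $R$, a contradiction. ∎
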